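\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slN}{\mathfrak{sl}(N,\R)}

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Strong property (T) in high rank]{A short proof of strong Banach property (T) for high rank Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Laat, Mimura and de la Salle proved that connected simple Lie groups of large enough real rank have strong property (T) with respect to the Banach spaces whose $k$-dimensional subspaces are $O(k^\beta)$-isomorphic to Hilbert spaces, where $\beta<\frac12$ is given. We give a short, self-contained proof of this theorem. It rests on one elementary Fourier estimate on a Heisenberg group, which extends Mautner's argument to the root subgroups that it does not normally reach. We need no harmonic analysis on compact groups, no paths in the Weyl chamber and no separate treatment of the special linear groups.
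\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec=introduction}

Kazhdan's property (T) for a locally compact group means that, in all unitary representations at once, the projection onto the invariant vectors is a norm limit of averaging operators. Lafforgue's strong property (T) \cite{lafforguestrongt,lafforguefastfourier} asks for such an approximation in representations whose norm may grow at a small exponential rate, on the Banach spaces of a prescribed class (see Definition \ref{def=strongt}). It implies fixed point properties for affine isometric actions in the sense of \cite{bfgm}.

For a Banach space $X$, let $d_k(X)$ be the supremum of the Banach--Mazur distances $d(E,\ell^2_{\dim E})$ over the subspaces $E\subset X$ of dimension at most $k$. Given $\beta<\frac12$, we are interested in the condition
\begin{equation}\label{eq=dk}
  \exists C>0 \quad \forall k\geq 1 \qquad d_k(X)\leq Ck^\beta.
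\end{equation}
It becomes weaker as $\beta$ increases, so nothing is lost by assuming $\beta\geq0$. The purpose of this article is to give a simple proof of the main theorem of de Laat, Mimura and de la Salle \cite[Theorem A]{dlmdls}, in the following explicit form.

\begin{thmA}\label{thm=strongt}
Let $0\leq\beta<\frac12$, and let $N>2+\frac{2}{1-2\beta}$ be an integer. If $G$ is a connected simple Lie group whose real rank is at least $N$, then $G$ has strong property (T) with respect to the class of all Banach spaces satisfying \eqref{eq=dk}.
\end{thmA}

The centre of $G$ may be infinite. The measures that we construct are probability measures, and the convergence to the projection is exponentially fast.

The idea is the following. Fix a suitable element $a\in G$ and a representation $\pi$ of small growth, and consider the elements $g\in G$ for which
\[
  \pi(\varphi)\,(\pi(g)-1)\,\pi(a^k)\,\pi(\psi)\longrightarrow 0
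\]
exponentially fast in norm, for all test functions $\varphi$ and $\psi$. They form a subgroup. By Mautner's argument, this subgroup contains the one-parameter groups that are expanded under conjugation by $a$. The main observation is that it also contains a \emph{contracted} one-parameter group, provided that this group is the centre of a large Heisenberg group in which half of the generators are expanded. In high rank this forces the subgroup to be all of $G$. Taking $g=a$ then shows that $\pi(\varphi)\pi(a^k)\pi(\psi)$ converges, and taking $g$ arbitrary shows that the limit has its range in the invariant vectors.

\begin{rem}\label{rem=history}\mbox{}
\begin{enumerate}[(i)]
\item The proof in \cite{dlmdls} starts from estimates for spherical averages, obtained in \cite{dldls} from bounds on Gegenbauer polynomials and Schatten norms. It goes on with a series of moves in the Weyl chamber of a special linear group, a separate proof that the limit is idempotent, an analysis of the nontrivial $K$-types, and a passage from special linear groups to general groups. De la Salle \cite{delasalleacta} gave a second proof, which also covers lattices. It too combines harmonic analysis on the maximal compact subgroup with an exploration of the Weyl chamber. None of these steps occurs below, and we quote only textbook facts.
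\item Yao \cite{yao} recently proved that $\mathrm{SL}(3,\R)$ has strong property (T) with respect to every class of uniformly nontrivial type. This is a deeper result, which we do not recover. Together with the usual passage to larger groups it offers a third route to Theorem \ref{thm=strongt}, but not a short one. It uses Bourgain's Hausdorff--Young theorem and new estimates for curved integral operators in order to verify the criterion of \cite[Theorem 4.1]{delasalleisrael}, whose proof again goes through the Weyl chamber and the $K$-types.
\item Several of our ingredients have antecedents. Playing a H\"older estimate against exponential distortion is Lafforgue's idea, and so is deriving such an estimate from the vector-valued Fourier transform, which he did over non-Archimedean fields \cite{lafforguestrongt,lafforguefastfourier}. Raising the dimension to improve the estimate goes back to \cite{lafforguedelasalle,dldls}. Averages over Heisenberg subgroups were used for isometric actions on uniformly convex spaces by Oppenheim \cite{oppenheim} and by de Laat and de la Salle \cite{dldlsconvex}. A one-dimensional version of the averaging in Lemma \ref{lem=heisenberg} is the model operator of \cite{yao}. Step 1 in the proof of Proposition \ref{prp=decay} is the argument of Mautner \cite{mautner}. For unitary representations, that proposition is a form of the classical decay of matrix coefficients (see \cite{howetan}). What seems to be new is the way in which these ingredients are combined, as described above.
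\item In \cite{dlmdls}, the theorem asserts only that $N$ exists, and a value is recorded in a remark. We compare it with ours in Remark \ref{rem=N}. The applications given there, to fixed points and quasi-cocycles, are not repeated here.
\end{enumerate}
\end{rem}

Section \ref{sec=preliminaries} contains the definitions, two facts on simple Lie algebras and our only use of condition \eqref{eq=dk}. The Heisenberg estimate and the proof of Theorem \ref{thm=strongt} are in Section \ref{sec=strongt}.

\section{Preliminaries}\label{sec=preliminaries}

Throughout, $\beta$, $N$ and $G$ are as in Theorem \ref{thm=strongt}, so that $N\geq5$. We write $\g$ for the Lie algebra of $G$, and $X$ is a real Banach space satisfying \eqref{eq=dk} with constant $C$. Complex spaces are covered by restricting scalars. Put
\[
  n=N-2,\qquad \sigma=n\left(\tfrac12-\beta\right).
\]
The assumption on $N$ says that $\sigma>1$. We fix $\alpha\in(0,1]$ with $\alpha<\sigma-1$.

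\subsection{Structure of simple Lie groups}
The first lemma is well known (compare \cite[Lemma 4.6]{dldls}). For restricted roots, see \cite[Chapter VI]{knapp}.

\begin{lem}\label{lem=sln}
The Lie algebra $\g$ has a subalgebra isomorphic to $\slN$.
\end{lem}
\begin{proof}
The restricted root system of $\g$ is irreducible of rank at least $N\geq5$. By the list of Dynkin diagrams, it has simple roots $\rho_1,\dots,\rho_{N-1}$ that form a diagram of type $A_{N-1}$. Choose $\mathfrak{sl}_2$-triples $(E_i,H_i,F_i)$, where $H_i$ is the coroot of $\rho_i$, and $E_i$ and $F_i$ lie in the root spaces of $\rho_i$ and $-\rho_i$. For $i\neq j$, the difference $\rho_j-\rho_i$ is not a root, and hence neither is its reflection $\rho_j+(1-\rho_j(H_i))\rho_i$. So the triples satisfy Serre's relations, which present the simple Lie algebra $\slN$ \cite[Chapter VIII, \S4]{bourbaki}.
\end{proof}

From now on we regard $\slN$ as a subalgebra of $\g$. The matrix units are denoted by $E_{i,j}$, and $\exp$ is always the exponential map of $G$.

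\begin{lem}\label{lem=generation}
Let $H\in\slN$ be diagonal with strictly decreasing integer entries. Then $\mathrm{ad}\,H$ is diagonalisable on $\g$ with integer eigenvalues. As an abstract group, $G$ is generated by the subgroups $\exp(\R W)$, where $W$ runs over the eigenvectors of $\mathrm{ad}\,H$ with positive eigenvalue and over the matrices $E_{i+1,i}$.
\end{lem}
\begin{proof}
The first assertion follows from the representation theory of $\mathfrak{sl}_2$, because $H$ is an integer combination of the commuting elements $E_{i,i}-E_{i+1,i+1}$. Write $\g=\g_-\oplus\g_0\oplus\g_+$ according to the sign of the eigenvalues.

Let $D$ be the group generated by the listed subgroups, and let $\mathfrak d$ be the linear span of $\{W\in\g \mid \exp(\R W)\subset D\}$. This space is $\mathrm{Ad}(D)$-invariant, so by differentiation it is a subalgebra. It contains $\g_+$, all $E_{i,i+1}$ and all $E_{i+1,i}$, and hence $\slN$. Thus $\slN$ acts on $\g/\mathfrak d$. There $H$ has no positive eigenvalue, and it has trace zero, being a sum of commutators. So it has no negative eigenvalue either, that is, $\g_-\subset\mathfrak d$. The subalgebra generated by $\g_-$ and $\g_+$ is normalised by $\g_0$, so it is a nonzero ideal. Hence $\mathfrak d=\g$. By the inverse function theorem $D$ contains a neighbourhood of the identity, and so $D=G$.
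\end{proof}

\subsection{Geometry of Banach spaces}
Let $Q=[0,1)^n$ and $\chi(t)=e^{2\pi i t}$.

\begin{lem}\label{lem=fourier}
Let $f_1\colon Q\to X$ and $f_2\colon Q\to X^*$ be bounded maps such that $(u,v)\mapsto\langle f_1(u),f_2(v)\rangle$ is Borel. Then for all $\lambda\in\R$,
\[
  \left|\int_Q\int_Q \chi(\lambda\, u\cdot v)\langle f_1(u),f_2(v)\rangle\,du\,dv\right|
  \leq C_1(1+|\lambda|)^{-\sigma}\sup\|f_1\|\,\sup\|f_2\|,
\]
where $C_1$ depends only on $n$ and $C$.
\end{lem}
\begin{proof}
We may assume that both suprema are $1$. We may also assume that $\lambda\geq1$, since the case $|\lambda|\leq1$ is trivial and changing the sign of $\lambda$ conjugates the integral. Extend $f_1$ by zero and substitute $u=(j+w)/\lambda$, with $w\in Q$ and $j\in J=\{0,\dots,\lfloor\lambda\rfloor\}^n$. The integral becomes
\[
  \lambda^{-n}\int_Q\bigg(\int_Q\chi(w\cdot v)\sum_{j\in J}\chi(j\cdot v)\langle \xi_{j,w},f_2(v)\rangle\,dv\bigg)dw,
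  \qquad \xi_{j,w}=f_1\Big(\frac{j+w}{\lambda}\Big).
\]
Fix $w$, and let $k=\#J\leq(2\lambda)^n$. The span $E$ of the vectors $\xi_{j,w}$ carries a Euclidean norm $|\cdot|$ with $\|\cdot\|\leq|\cdot|\leq d_k(X)\|\cdot\|$, which we extend to a Hilbert norm on the complexification of $E$. Each $f_2(v)$ defines a functional of norm at most $1$ on this Hilbert space. The functions $v\mapsto\chi(j\cdot v)$ are orthonormal on $Q$, so the modulus of the inner integral is at most
\[
  \int_Q\Big|\sum_{j\in J}\chi(j\cdot v)\xi_{j,w}\Big|\,dv
  \leq\Big(\sum_{j\in J}|\xi_{j,w}|^2\Big)^{\frac12}
  \leq k^{\frac12}d_k(X)\leq 2^nC\lambda^{n-\sigma}.\qedhere
\]
\end{proof}

\subsection{Representations}
All representations are linear and strongly continuous, and hence bounded on compact sets. For a compactly supported measure $m$ on $G$, we put $\pi(m)\xi=\int\pi(g)\xi\,dm(g)$. The group $G$ is unimodular, and we use a Haar measure to view functions $\varphi\in C_c^\infty(G)$ as measures. Then $\pi(\varphi)\pi(g)=\pi(\varphi*\delta_g)$ and $\pi(g)\pi(\varphi)=\pi(\delta_g*\varphi)$, where $\varphi*\delta_g$ and $\delta_g*\varphi$ are a right and a left translate of $\varphi$. By the mean value theorem for $\varphi$, we have, in operator norm and as $W\to0$ in $\g$,
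\begin{equation}\label{eq=smooth}
\begin{split}
  \pi(\varphi)\pi(\exp W)&=\pi(\varphi)+O(\|W\|),\\
  \pi(\exp W)\pi(\varphi)&=\pi(\varphi)+O(\|W\|).
\end{split}
\end{equation}

\subsection{Strong property (T)}
A length function is a continuous map $\ell\colon G\to\R_+$ that is subadditive and satisfies $\ell(g^{-1})=\ell(g)$. We use the same definition as \cite{dlmdls}, which comes from \cite{delasalleisrael}.

\begin{dfn}\label{def=strongt}
Let $\mathcal E$ be a class of Banach spaces. The group $G$ has strong property (T) with respect to $\mathcal E$ if to each length function $\ell$ one can associate compactly supported symmetric Borel measures $(m_k)_{k\geq1}$ with the following property. For each $X\in\mathcal E$ there is $t>0$ such that, whenever $\pi$ is a representation of $G$ on $X$ with $\sup_g e^{-t\ell(g)}\|\pi(g)\|<\infty$, the operators $\pi(m_k)$ converge in norm to a projection onto the space $X^{\pi(G)}$ of invariant vectors.
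\end{dfn}

\section{Strong property (T) for high rank Lie groups}\label{sec=strongt}

We begin with the local estimate. It says that averaging over the two halves of a large Heisenberg group makes the action of its centre H\"older continuous in norm.

\begin{lem}\label{lem=heisenberg}
Let $x,y\colon\R^n\to G$ and $z\colon\R\to G$ be continuous maps such that
\begin{equation}\label{eq=heisenberg}
  x(u)z(s)y(v)=y(v)z(s+u\cdot v)x(u)\qquad(u,v\in\R^n,\ s\in\R).
\end{equation}
Let $\pi$ be a representation of $G$ on $X$ such that $\pi(x(u))$, $\pi(y(v))$ and $\pi(z(s))$ have norm at most $M$ for $u,v\in Q$ and $|s|\leq n+1$. Then the operators
\[
  T_s=\int_Q\int_Q\pi\big(x(u)z(s)y(v)\big)\,du\,dv
\]
satisfy $\|T_s-T_0\|\leq C_2M^3|s|^\alpha$ for $|s|\leq1$, where $C_2$ depends only on $n$, $\alpha$, $\beta$ and $C$.
\end{lem}
\begin{proof}
Let $\xi\in X$ and $\eta\in X^*$ be unit vectors. Put
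\[
  F(r,u,v)=\big\langle\pi(z(r)x(u))\xi,\ \pi(y(v))^*\eta\big\rangle\quad\text{if }|r|\leq n+1,
\]
and $F(r,u,v)=0$ otherwise. The function $c(s)=\int_Q\int_Q F(s+u\cdot v,u,v)\,du\,dv$ is bounded and compactly supported. By \eqref{eq=heisenberg}, it coincides on $[-1,1]$ with the continuous function $s\mapsto\langle T_s\xi,\eta\rangle$. Its Fourier transform is
\begin{equation}\label{eq=chat}
  \widehat c(\lambda)=\int_{-n-1}^{n+1}\chi(-\lambda r)\int_Q\int_Q\chi(\lambda\,u\cdot v)F(r,u,v)\,du\,dv\,dr.
\end{equation}
Applying Lemma \ref{lem=fourier} for each $r$ gives $|\widehat c(\lambda)|\leq(2n+2)C_1M^3(1+|\lambda|)^{-\sigma}$. So $\widehat c$ is integrable, and Fourier inversion holds at every point of $[-1,1]$. Since $|\chi(t)-1|\leq7|t|^\alpha$, we get for $|s|\leq 1$ that
\[
  |c(s)-c(0)|\leq7|s|^\alpha\int_\R|\lambda|^\alpha|\widehat c(\lambda)|\,d\lambda\leq C_2M^3|s|^\alpha,
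\]
where the last inequality uses $\sigma-\alpha>1$.
\end{proof}

Put $\gamma=\alpha/8$. Fix a diagonal matrix $H\in\slN$ whose diagonal entries are integers at mutual distance at least $3$, for instance $H=2\,\mathrm{diag}(N-1,N-3,\dots,1-N)$, and let $a=\exp H\in G$. Theorem \ref{thm=strongt} will follow from the next estimate.

\begin{prp}\label{prp=decay}
Let $\pi$ be a representation of $G$ on $X$ for which $e^{-\gamma|k|}\|\pi(a^k)\|$ is bounded over $k\in\Z$. Then for all $g\in G$ and $\varphi,\psi\in C_c^\infty(G)$,
\begin{equation}\label{eq=decay}
  \big\|\pi(\varphi)(\pi(g)-1)\pi(a^k)\pi(\psi)\big\|=O(e^{-\gamma k})\qquad\text{as }k\to+\infty.
\end{equation}
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm=strongt} using Proposition \ref{prp=decay}]
Fix a symmetric probability density $\psi\in C_c^\infty(G)$, and define compactly supported symmetric probability measures by
\[
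  m_k=\tfrac12\,\psi*(\delta_{a^k}+\delta_{a^{-k}})*\psi.
\]
Given a length function $\ell$, choose $t>0$ with $t\ell(a)\leq\gamma$. Let $\pi$ be a representation on $X$ with $\sup_g e^{-t\ell(g)}\|\pi(g)\|<\infty$. Since $\ell(a^k)\leq|k|\ell(a)$ for $k\neq0$, Proposition \ref{prp=decay} applies to $\pi$.

For $\varphi\in C_c^\infty(G)$, let $P_k(\varphi)=\pi(\varphi)\pi(a^k)\pi(\psi)$. With $g=a$, estimate \eqref{eq=decay} reads $\|P_{k+1}(\varphi)-P_k(\varphi)\|=O(e^{-\gamma k})$. Hence $P_k(\varphi)$ converges in norm, at the same rate, to an operator $P(\varphi)$. With $g$ arbitrary, \eqref{eq=decay} gives
\[
  P(\varphi*\delta_g)=P(\varphi).
\]
For $\xi\in X$ and $\eta\in X^*$, the functional $\varphi\mapsto\langle P(\varphi)\xi,\eta\rangle$ is the pointwise limit of a sequence of distributions on $G$. By the Banach--Steinhaus theorem, it is a distribution \cite[Theorem 2.1.8]{hormander}. As it is invariant under right translations, its derivatives along all left-invariant vector fields vanish, so it is a constant multiple of the Haar measure. Thus $P(\varphi)$ depends only on $\int\varphi$. In particular,
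\[
  \pi(g)P(\psi)=P(\delta_g*\psi)=P(\psi)\qquad\text{for all }g\in G,
\]
so that $P(\psi)$ maps $X$ into $X^{\pi(G)}$.

The same argument applies with $-H$ in place of $H$. Therefore $\pi(m_k)$ converges in norm to an operator with range in $X^{\pi(G)}$. Every $\pi(m_k)$ is the identity on $X^{\pi(G)}$, so the limit is a projection onto this space.
\end{proof}

\subsection*{Proof of Proposition \ref{prp=decay}}
After renumbering the basis of $\R^N$, we may assume that the entries of $H$ are decreasing. Let $D$ be the set of $g\in G$ for which \eqref{eq=decay} holds for all $\varphi$ and $\psi$. We prove that $D=G$ in three steps. The implied constants below never depend on $k$.

\medskip
\underline{Step 1}. \emph{If $W\in\g$ and $[H,W]=\mu W$ with $\mu>0$, then $\exp W\in D$.}
\medskip

We have $\mu\geq1$ by Lemma \ref{lem=generation}, and $\exp(W)a^k=a^k\exp(e^{-\mu k}W)$. So by \eqref{eq=smooth},
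\[
  (\pi(\exp W)-1)\pi(a^k)\pi(\psi)=\pi(a^k)\big(\pi(\exp(e^{-\mu k}W))-1\big)\pi(\psi)=O(e^{(\gamma-1)k}).
\]
This suffices, because $\gamma\leq\frac18$.

\medskip
\underline{Step 2}. \emph{If $Z=E_{i+1,i}$ and $r\in\R$, then $\exp(rZ)\in D$.}
\medskip

For each of the $n$ indices $j\notin\{i,i+1\}$, put
\[
  (A_j,B_j)=\begin{cases}(E_{i+1,j},\,E_{j,i})&\text{if }j<i,\\ (-E_{j,i},\,E_{i+1,j})&\text{if }j>i+1.\end{cases}
\]
Then $[A_j,B_j]=Z$, and all other pairs among the $A_j$, the $B_j$ and $Z$ commute. The point of this choice is that every $B_j$ is upper triangular, although $Z$ is lower triangular. For $k\geq1$, define
\[
  x(u)=\exp\Big(e^{-k}\sum_ju_jA_j\Big),\quad
  y(v)=\exp\Big(e^{2k}\sum_jv_jB_j\Big),\quad
  z(s)=\exp(e^ksZ).
\]
These maps satisfy \eqref{eq=heisenberg}, because $\exp A\exp B=\exp B\exp[A,B]\exp A$ whenever $[A,B]$ commutes with $A$ and $B$.

Each $B_j$ is an eigenvector of $\mathrm{ad}\,H$ with eigenvalue at least $3$, and $Z$ is one with eigenvalue at most $-3$. Hence, uniformly for $u,v\in Q$ and $|s|\leq n+1$, the elements
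\[
  x(u),\qquad a^{-k}y(v)a^k,\qquad a^kz(s)a^{-k}
\]
are exponentials of vectors of norm $O(e^{-k})$. This has two consequences. Firstly, Lemma \ref{lem=heisenberg} applies with $M=O(e^{2\gamma k})$. For $k$ so large that $|r|e^{-k}\leq1$, it gives
\begin{equation}\label{eq=holder}
  \|T_{re^{-k}}-T_0\|=O(e^{(6\gamma-\alpha)k})=O(e^{-2\gamma k}).
\end{equation}
Secondly, by \eqref{eq=smooth},
\begin{align*}
  \pi(\varphi)\pi(x(u))&=\pi(\varphi)+O(e^{-k}),\\
  \pi(y(v))\pi(a^k)\pi(\psi)&=\pi(a^k)\big(\pi(\psi)+O(e^{-k})\big).
\end{align*}
The element $z(re^{-k})=\exp(rZ)$ does not depend on $k$. Insert its image under $\pi$ between these two expressions and integrate over $u,v\in Q$. This gives
\[
  \pi(\varphi)T_{re^{-k}}\pi(a^k)\pi(\psi)=\pi(\varphi)\pi(\exp(rZ))\pi(a^k)\pi(\psi)+O(e^{(\gamma-1)k}).
\]
Subtracting the same identity for $r=0$ and using \eqref{eq=holder}, we conclude that
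\[
  \big\|\pi(\varphi)(\pi(\exp(rZ))-1)\pi(a^k)\pi(\psi)\big\|
  =O\big(e^{-2\gamma k}e^{\gamma k}+e^{(\gamma-1)k}\big)=O(e^{-\gamma k}).
\]

\medskip
\underline{Step 3}. \emph{We have $D=G$.}
\medskip

The set $D$ is a subgroup, since it contains the identity and
\[
  \pi(\varphi)\big(\pi(g_1^{-1}g_2)-1\big)=\pi(\varphi*\delta_{g_1^{-1}})\big((\pi(g_2)-1)-(\pi(g_1)-1)\big).
\]
By Steps 1 and 2, it contains the generators of $G$ listed in Lemma \ref{lem=generation}. This proves Proposition \ref{prp=decay}, and with it Theorem \ref{thm=strongt}.\qed

\begin{rem}\label{rem=N}
The condition on the rank recorded in \cite[Remark 1.1]{dlmdls} is $N>\max\{8,\frac{3}{1-2\beta}-3\}$. It implies ours, except for some values $\frac13<\beta<\frac25$. These are covered as well if one treats $r$ as one more variable in \eqref{eq=chat}, as follows.

For $\Lambda\geq1$, write $\int_{\Lambda/2}^{\Lambda}|\widehat c|=\int_{\Lambda/2}^\Lambda\theta\,\widehat c$ with a Borel function $\theta$ of modulus $1$, and insert \eqref{eq=chat}. Substitute $r=m-u_0$, with $m\in\{-n,\dots,n+1\}$ and $u_0\in[0,1)$. Put $u'=(u_0,u)$ and $v'=(\lambda,\lambda v)/\Lambda$, both of which lie in $[0,1)^{n+1}$. Then
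\[
  \lambda(u\cdot v-r)=\Lambda\,u'\cdot v'-\lambda m,\qquad d\lambda\,dv=\Lambda^{n+1}\lambda^{-n}dv'.
\]
For each $m$, the scalar $\theta(\lambda)\chi(-\lambda m)\Lambda^{n+1}\lambda^{-n}$ is a function of $v'$ bounded by $2^n\Lambda$. Absorb its real and imaginary parts, one at a time, into $f_2$, extended by zero outside the range of $v'$. Lemma \ref{lem=fourier} in dimension $n+1$ then yields
\[
  \int_{\Lambda/2}^{\Lambda}|\widehat c(\lambda)|\,d\lambda=O\big(M^3\Lambda^{1-(n+1)(\frac12-\beta)}\big).
\]
Since $|\widehat c|$ is even and $O(M^3)$, summing over dyadic $\Lambda$ proves Lemma \ref{lem=heisenberg} for every $\alpha\in(0,1]$ with $\alpha<(n+1)(\frac12-\beta)-1$. So Theorem \ref{thm=strongt} holds as soon as $N>\max\{4,1+\frac{2}{1-2\beta}\}$. For every $\beta$, each integer that satisfies the condition of \cite{dlmdls} also satisfies this one.
\end{rem}

\begin{thebibliography}{99}

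\bibitem{bfgm} U.~Bader, A.~Furman, T.~Gelander and N.~Monod, \emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math. \textbf{198} (2007), 57--105.

\bibitem{bourbaki} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, Berlin, 2005.

\bibitem{hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, Berlin, 1990.

\bibitem{howetan} R.~Howe and E.-C.~Tan, \emph{Non-Abelian Harmonic Analysis}, Springer, New York, 1992.

\bibitem{knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, second edition, Birkh\"auser, Boston, 2002.

\bibitem{dlmdls} T.~de Laat, M.~Mimura and M.~de la Salle, \emph{On strong property (T) and fixed point properties for Lie groups}, Ann. Inst. Fourier \textbf{66} (2016), 1859--1893; arXiv:1508.05860.

\bibitem{dldls} T.~de Laat and M.~de la Salle, \emph{Approximation properties for noncommutative $L^p$-spaces of high rank lattices and nonembeddability of expanders}, J. Reine Angew. Math. \textbf{737} (2018), 49--69.

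\bibitem{dldlsconvex} T.~de Laat and M.~de la Salle, \emph{Actions of higher rank groups on uniformly convex Banach spaces}, arXiv:2303.01405.

\bibitem{lafforguestrongt} V.~Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008), 559--602.

\bibitem{lafforguefastfourier} V.~Lafforgue, \emph{Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. \textbf{1} (2009), 191--206.

\bibitem{lafforguedelasalle} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011), 71--116.

\bibitem{mautner} F.~I.~Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. (2) \textbf{65} (1957), 416--431.

\bibitem{oppenheim} I.~Oppenheim, \emph{Banach property (T) for $\mathrm{SL}_n(\Z)$ and its applications}, Invent. Math. \textbf{234} (2023), 893--930.

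\bibitem{delasalleisrael} M.~de la Salle, \emph{Towards strong Banach property (T) for $\mathrm{SL}(3,\R)$}, Israel J. Math. \textbf{211} (2016), 105--145.

\bibitem{delasalleacta} M.~de la Salle, \emph{Strong property (T) for higher-rank lattices}, Acta Math. \textbf{223} (2019), 151--193.

\bibitem{yao} J.~Yao, \emph{Strong Banach property (T) for $\mathrm{SL}_3(\R)$}, arXiv:2611.30842.

\end{thebibliography}

\end{document}
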